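# Bellman induction with arbitrary obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Jensen's inequality for locally concave functions and maps whose interval averages avoid an obstacle. Dobronravov, Stolyarov and Zatitskii proved it for non-convex obstacles satisfying five axioms. We show that one axiom suffices in every dimension. In the plane we prove a version for arbitrary obstacles and identify the Bellman function of every compact obstacle. An explicit six-valued map shows that the planar theorem fails in every dimension $d\ge3$.

## 1. Introduction

### Setting

Let $C\subset\mathbb R^d$ be a closed convex set with non-empty interior that contains no line. Fix an affine function $\rho$ with $\rho(y)\ge c(1+|y|)$ on $C$, where $c>0$.

We consider locally integrable maps $\psi$ into $C$ that are either defined on $[0,1]$ or $1$-periodic on $\mathbb R$. Write
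$$x_E=\frac1{|E|}\int_E\psi,\qquad x(s,t)=x_{[s,t]},\qquad \bar x=x(0,1).$$
The map $\psi$ *avoids* a set $A$ if $x_I\notin A$ for every non-degenerate compact interval $I$ in its domain. For example, $\|\varphi\|_{\rm BMO}\le\varepsilon$ in the quadratic norm means that $(\varphi,\varphi^2)$ avoids $\{y_2>y_1^2+\varepsilon^2\}$.

A function $G\colon X\to(-\infty,+\infty]$ is *locally concave* if it is concave on every segment contained in $X$. The inequality in question is
$$\int_0^1G(\psi(t))\,dt\le G(\bar x).\tag{J}$$
If $G\circ\psi$ is not measurable, the integral is the lower integral.

For $\partial C\subset X\subset C$ and $f\colon\partial C\to\mathbb R$, let $\mathfrak B_{X,f}$ be the infimum of all locally concave functions on $X$ that are bounded below and majorize $f$ on $\partial C$.

### Previous results

For convex obstacles, (J) rests on Vasyunin's splitting lemma [V, SV]. Stolyarov and Zatitskiy [SZ16, SZ21, SZ22] proved, under regularity assumptions, that for one strictly convex obstacle the minimal locally concave function is the sharp bound for $\int f(\psi)$. Dobronravov [D] recently described the structure of minimal locally concave functions on arbitrary domains.

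The best result on (J) for non-convex obstacles known to me is [DSZ]. There $C$ is strictly convex, $F$ is closed, $W=\operatorname{int}\operatorname{conv}F$, and five axioms are assumed:

1. $\partial\operatorname{conv}F$ contains no rays.
2. The closure of $\operatorname{conv}F$ lies in $\operatorname{int}C$.
3. $W$ is non-empty and has the same recession cone as $C$.
4. The components of $W\setminus F$ form a locally finite family.
5. For each such component $\omega$, the set $\partial\omega\setminus F$ lies in a supporting hyperplane of $W$.

Let $\psi$ take values in $\partial C$ and avoid $F$. Theorem 2.4 of [DSZ] says that $\bar x\notin W$ if $\psi$ is periodic. Theorem 2.9 there says that $\int_0^1 f(\psi)\le\mathfrak B_{C\setminus W,f}(\bar x)$ if $\bar x\notin W$ and $f$ is continuous and bounded below (see §4.2 there for this form). By Remark 2.10 there, this bound can fail when $F$ consists of two discs.

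### New results

**Theorem A (all dimensions).** Let $W$ be open and convex, and let $F$ be closed. Suppose that for each component $\omega$ of $W\setminus F$, the set $\partial\omega\setminus F$ lies in a hyperplane disjoint from $W$. Let $\psi$ take values in $C\setminus\overline W$ and avoid $F$.

If $\psi$ is periodic, then $\bar x\notin W$. Whenever $\bar x\notin W$, (J) holds for every $G$ that is locally concave and bounded below on $C\setminus W$.

This contains both theorems of [DSZ]. It needs neither axioms 1–4, nor strict convexity, nor continuity of the boundary data. The last point confirms Remark 2.11 of [DSZ].

For an open set $O$, let $\widehat O$ be the smallest open set containing $O$ all of whose components are convex. It exists: take the interior of the intersection of all such sets.

**Theorem B (arbitrary planar obstacles).** Let $d=2$, and let $O\subset\operatorname{int}C$ be any open set. Let $\psi$ take values in $\partial C$ and avoid $O$. Suppose that $\psi$ is periodic or that $\bar x\notin\operatorname{conv}O$.

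Then $\bar x\notin\widehat O$, and (J) holds for every $G$ that is locally concave and bounded below on a relatively open subset of $C$ containing $C\setminus\widehat O$.

The resulting bound is exact. A *cover* of a compact set $F$ is a finite union $H$ of disjoint compact convex sets with $F\subset\operatorname{int}H$. Let $F^*$ be the intersection of all covers.

**Theorem C (the Bellman function).** Let $d=2$, let $F\subset\operatorname{int}C$ be any compact set, and let $f$ be Borel and bounded below. Call $\psi$ *admissible* if it takes values in $\partial C$ and avoids some neighbourhood of $F$.

1. The means $\bar x$ of admissible periodic maps fill exactly $C\setminus F^*$.
2. For $x\in C\setminus F^*$,
$$\sup\Big\{\int_0^1f(\psi):\ \psi\text{ admissible and periodic},\ \bar x=x\Big\}=\mathfrak B_{C\setminus F^*,f}(x).$$
For $x\in C\setminus\operatorname{conv}F$, the same equality holds for admissible maps on $[0,1]$.
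3. If $F$ is a finite union of disjoint compact convex sets with non-empty interiors, then $F^*=F$, and (1) and (2) also hold for maps that merely avoid $F$.

Part (3) includes the two-disc example of [DSZ].

**Theorem D (failure for $d\ge3$).** Let $C$ be the unit ball of $\mathbb R^d$, $d\ge3$. There exist a compact set $F\subset\operatorname{int}C$, a bounded continuous locally concave function $G$ on $C\setminus F$, and a periodic map $\psi$ with six values in $\partial C$, such that $\psi$ avoids a neighbourhood of $F$, $\bar x\notin\operatorname{conv}F$, and (J) fails.

Like Vasyunin's lemma and the periodic class of [SZ22], Theorem B uses an arbitrarily small margin around the obstacle. Theorems A and C(3) need no margin. I do not know whether it can be removed for every closed planar obstacle.

## 2. Reduction to intervals that cannot be split

Let $W$ be open and convex, and let $\psi\colon[0,1]\to C$. Let $\mathcal I$ be the family of non-degenerate closed intervals $I\subset[0,1]$ with $x_I\notin W$. Call $[a,b]\in\mathcal I$ *rigid* if the segment $[x(a,t),x(t,b)]$ meets $W$ for every $t\in(a,b)$.

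The first lemma is a form of Vasyunin's argument.

**Lemma 1.** If $I=[a,b]$ is rigid, then, possibly after reversing time,
$$[x_I,x(a,t)]\cap W=\varnothing,\qquad [x_I,x(t,b)]\cap W\ne\varnothing\qquad(a<t<b).$$

*Proof.* Consider the set of $t$ for which the first segment meets $W$, and the corresponding set for the second segment. Both sets are open, and they cover $(a,b)$ by rigidity. They are disjoint, because $W$ is convex and $x_I\notin W$ lies between $x(a,t)$ and $x(t,b)$. Hence one of them is empty. ∎

The next lemma replaces the transfinite induction of [DSZ].

**Lemma 2.** Let $C\setminus W\subset X\subset C$, and let $G\ge0$ be locally concave on $X$. Assume:

- (a) for almost every $t$, some ball $B$ centred at $\psi(t)$ satisfies $C\cap B\subset X$;
- (b) for every $I\in\mathcal I$, some ball $B$ centred at $x_I$ satisfies $X\cap B=C\cap B\cap Y$, where $Y$ is $\mathbb R^d$ or a closed half-space with $x_I\in\partial Y$.

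If $\int_IG(\psi)\le|I|G(x_I)$ for all rigid $I$, then this holds for all $I\in\mathcal I$.

*Proof.* Suppose $y'=(1-\sigma)y+\sigma y''$ with $y,y''\in C$ and $0<\sigma<1$. Let $r>0$, and suppose $\theta=\max(\sigma,|y'-y|/r)<1$. The point $z=y+(y'-y)/\theta$ lies in $C$, and $|z-y|\le r$. If $[y,z]\subset X$, then
$$G(y')\ge(1-\theta)G(y).\tag{2.1}$$

Fix $M<\infty$ and a measurable $\phi$ with $0\le\phi\le\min(M,G\circ\psi)$. Let $I_n\in\mathcal I$ be a decreasing sequence. We need two facts.

*(i) If $I=\bigcap I_n$ is non-degenerate, then $I\in\mathcal I$ and $G(x_I)\le\liminf G(x_{I_n})$.*

The first claim holds because $W$ is open. For the second, apply (2.1) with $y=x_I$, $y'=x_{I_n}$, and $r$ smaller than the radius in (b). For large $n$ we have $y'\in Y$, so $[y,z]\subset X$. Moreover, $\theta\to0$.

*(ii) If $\bigcap I_n=\{t\}$, where $t$ satisfies (a) and is a Lebesgue point of $\psi$ and $\phi$, then $\phi(t)\le\liminf G(x_{I_n})$.*

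Let $3r$ be the radius in (a), let $\delta>0$, and put
$$E_n=\{s\in I_n:\ |\psi(s)-\psi(t)|<r,\ \phi(s)>\phi(t)-\delta\}.$$
Then $|E_n|/|I_n|\to1$, and both $x_{E_n}$ and $x_{I_n}$ tend to $\psi(t)$. The set
$$\{y\in C:\ |y-\psi(t)|<r,\ G(y)>\phi(t)-\delta\}$$
is convex and contains $\psi(E_n)$, so it contains $x_{E_n}$. Apply (2.1) with $y=x_{E_n}$ and $y'=x_{I_n}$, and then let $\delta\to0$.

Now fix $\varepsilon>0$. Take an open set $E$ with $|E|<\varepsilon$ that contains all points $t$ excluded in (ii). Call $I\in\mathcal I$ *bad* if
$$\int_I\phi\ge|I|\big(G(x_I)+\varepsilon\big)+M|I\cap E|.$$
A bad interval is not rigid, so it splits into two intervals whose averages span a segment in $C\setminus W$. By concavity, one of them is bad. Thus every bad interval contains a shorter one.

Suppose a bad interval exists. Choose nested bad intervals with
$$|I_{n+1}|\le\inf\{|J|:J\subset I_n\text{ is bad}\}+1/n.$$
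Their intersection is not a point of $E$, since an interval inside $E$ is not bad. By (ii), it is not a point outside $E$ either. So it is a non-degenerate interval, which is bad by (i). By construction it contains no shorter bad interval, a contradiction.

Hence no interval is bad. Let $\varepsilon\to0$ and take the supremum over $\phi$ and $M$. ∎

## 3. Proof of Theorem A

Let $\omega$ be a component of $W\setminus F$. Choose an affine function $\ell$ that is positive on $W$ and vanishes on $\partial\omega\setminus F$. The set $\{\ell>0\}\setminus F$ misses $\partial\omega$. Therefore:

$(*)$ A connected subset of $\{\ell>0\}\setminus F$ that meets $\omega$ lies in $\omega$.

Put $h(t)=\int_0^t\ell(\psi)$. We claim:

$(**)$ There are no $a<b$, with $a$ a Lebesgue point of $\psi$, such that $x(a,b)\in\omega$ and $h>h(a)$ on $(a,b]$.

Otherwise $(*)$ gives $x(a,t)\in\omega$ for all $t\in(a,b]$. Then $\psi(a)\in\overline W$, which is excluded.

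Since $h$ is absolutely continuous, almost every level set of $h$ consists of Lebesgue points of $\psi$.

Suppose $\psi$ is periodic and $\bar x\in W$. Then $\bar x$ lies in some $\omega$, and $h(t)\to\pm\infty$ as $t\to\pm\infty$. Let $a$ be the last point of a level set consisting of Lebesgue points, and let $b=a+1$. This contradicts $(**)$, and proves the first assertion.

For the second, add a constant so that $G\ge0$, and use Lemma 2 with $X=C\setminus W$. Condition (a) holds by assumption, and (b) is clear if $x_I\notin\overline W$.

If $x_I\in\partial W$, take an open ball $B$ centred at $x_I$ and disjoint from $F$. The convex set $B\cap W$ lies in one component $\omega$. Thus $x_I\in\partial\omega\setminus F$ and $\ell(x_I)=0$. By $(*)$,
$$B\cap W=B\cap\{\ell>0\}\subset\omega.\tag{3.1}$$
This gives (b).

It remains to show that no interval is rigid. Suppose $I=[a_0,b]$ is rigid and oriented as in Lemma 1. Letting $t\downarrow a_0$ shows that $x_I\in\partial W$. With $\omega$ and $\ell$ as in (3.1), we have $\ell(x(t,b))>0$ for all $t\in(a_0,b)$. By (3.1) and $(*)$, all the points $x(t,b)$ lie in $\omega$.

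Also $h<h(b)$ on $(a_0,b)$. Choose a level slightly below $h(b)$ whose level set consists of Lebesgue points, and let $a$ be its last point before $b$. This contradicts $(**)$. ∎

## 4. The planar inequality

From now until Section 7, $d=2$ and $\psi$ takes values in $\partial C$. If $\psi$ is given on $[0,1]$, then in this section we extend it to $(-\infty,0)$ by the constant $\bar x$. Let $K$ be the closure of the set of all interval averages of the periodic or extended map. It is connected.

**Proposition 3.** Suppose $C$ is compact. If $V$ is real-valued and locally convex on an open set $U\subset\mathbb R^2$ containing $K$, then $V(\bar x)\le\int_0^1V(\psi)$.

We replace $V$ by a piecewise affine function whose creases run from boundary to boundary. On the universal cover, this function is a sum of functions with one crease each. Each summand is handled by pairing level crossings.

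*Proof.* **Step 1: a locally convex interpolant.** Place the origin in $\operatorname{int}C$. Choose a finite union of closed squares $\Pi_0\subset U$ with $K\subset\operatorname{int}\Pi_0$. For small $\eta>0$, choose a convex polygon $C'$ with $C\subset\operatorname{int}C'$ and $C'\subset(1+\eta)C$. Let $\Pi$ be the closure of $\operatorname{int}\Pi_0\cap\operatorname{int}C'$.

Choose finitely many points of $\partial\Pi$, including all corners, that cut $\partial\Pi$ into segments shorter than $\eta$. The polygonal region $\Pi$ has triangulations with exactly this vertex set. Among them choose one minimizing $\int_\Pi V_\eta$, where $V_\eta$ is the piecewise affine interpolant of $V$. Since $V$ is convex on each triangle, $V_\eta\ge V$.

We claim that $V_\eta$ is convex across every interior edge. The argument adapts Lawson's flips [L]. Let $pqr$ and $pqs$ be adjacent triangles. Write the intersection of $[r,s]$ with the line $pq$ as
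$$\alpha r+(1-\alpha)s=\beta p+(1-\beta)q,\qquad0<\alpha<1.$$
We must show that
$$\alpha V(r)+(1-\alpha)V(s)\ge\beta V(p)+(1-\beta)V(q).\tag{4.1}$$

If $0<\beta<1$, the two triangles form a strictly convex quadrilateral. If (4.1) failed, replacing the edge $pq$ by $rs$ would decrease the integral.

Otherwise we may assume $\beta\ge1$. Let $L$ be an affine function supporting $V$ near $p$. The segments from $p$ to $q,r,s$ lie in $U$, so $V-L\ge0$ at these three points, while $(V-L)(p)=0$. Subtracting $L$ from $V$ makes the left side of (4.1) non-negative and the right side non-positive. The claim follows.

**Step 2: the interpolant on $\partial C$.** Fix $r_0\in(0,1)$ such that $\lambda K\subset\operatorname{int}\Pi_0$ whenever $|\lambda-1|\le r_0$, and take $\eta<r_0$. For $y\in K\cap\partial C$, choose $\lambda\in(1,1+\eta]$ with $\lambda y\in\partial C'$. Then $\lambda y\in\partial\Pi$, and $V_\eta$ is convex on $[(1-r_0)y,\lambda y]$. Therefore
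$$V_\eta(y)\le V_\eta(\lambda y)+\frac{2\eta}{r_0}\max_{\Pi_0}|V|\le V(y)+o(1)$$
as $\eta\to0$, uniformly in $y$. The last inequality uses that boundary edges are shorter than $\eta$ and that $V$ is uniformly continuous on $\Pi_0$.

For almost every $t\in[0,1]$ we have $\psi(t)\in K\cap\partial C$. So it suffices to prove
$$V_\eta(\bar x)\le\int_0^1V_\eta(\psi).\tag{4.2}$$

**Step 3: decomposition on the universal cover.** Let $D$ be the component of $\operatorname{int}\Pi$ containing $K$, and let $\widetilde D$ be its universal cover. We regard functions on $D$ also as functions on $\widetilde D$.

All vertices lie on $\partial\Pi$, so $D$ deformation retracts onto the dual graph of its triangulation. Hence the dual graph of the lifted triangulation is a tree. In particular, each lifted open interior edge separates $\widetilde D$ into two open sets.

The map $x(s,t)$, $s<t$, is continuous on a convex domain, so it has a continuous lift $\tilde x(s,t)$. As $t-s\to\infty$, we have $x(s,t)\to\bar x$ uniformly. The sets $\{t-s>R\}$ are connected, so $\tilde x(s,t)$ tends to a single lift $\tilde x_\infty$ of $\bar x$.

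Likewise, let $a$ be a Lebesgue point of $\psi$. As $[s,t]\ni a$ shrinks to $a$, the point $\tilde x(s,t)$ tends to a single lift $\tilde\psi(a)$ of $\psi(a)$. The map $\tilde\psi$ is measurable.

In the periodic case, $\tilde x(s+1,t+1)$ is a lift with the same limit $\tilde x_\infty$. It therefore equals $\tilde x(s,t)$, and $\tilde\psi$ is periodic. In the other case, $\tilde\psi=\tilde x_\infty$ on $(-\infty,0)$.

Root the tree at a triangle containing $\tilde x_\infty$, and let $L_0$ be the affine piece of $V_\eta$ on it. For a lifted edge $e$, let $P_e$ be the open side of $e$ away from the root. Then $\tilde x_\infty\notin P_e$.

Let $\ell_e$ be the affine piece on the far triangle adjacent to $e$, minus the piece on the near triangle. It vanishes on $e$. By Step 1, it is either identically zero or positive inside the far triangle. Telescoping along the tree gives
$$V_\eta=L_0+\sum_e\ell_e\mathbf 1_{P_e}\quad\text{on }\widetilde D.$$
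If the sum is restricted to edges of depth at most $n$, the right side equals at each point one of the finitely many affine pieces of $V_\eta$. These partial sums are thus uniformly bounded.

Since $\int_0^1L_0(\psi)=V_\eta(\bar x)$, dominated convergence reduces (4.2) to
$$\int_0^1\ell_e(\psi)\,\mathbf 1_{P_e}(\tilde\psi)\ge0\quad\text{for each }e.\tag{4.3}$$

**Step 4: pairing level crossings.** Drop the index $e$, and assume $\ell\not\equiv0$. Put
$$h(t)=\int_0^t\ell(\psi),\qquad\chi=\mathbf 1_P(\tilde\psi).$$
The function $h$ is Lipschitz. By the area formula, for almost every level $c$, all solutions of $h=c$ are Lebesgue points with $h'\ne0$. Fix such a level $c\ne0$. Its solutions are locally finite, and the signs of $h'$ at them alternate.

*Claim.* If $h(b)=c$, $h'(b)<0$ and $\chi(b)=1$, then there is an earlier solution, and the nearest earlier solution $a$ satisfies $\chi(a)=1$.

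We have $\partial P=e$, and $\ell>0$ on $P$ near each point of $e$. Hence
$$\overline{P\cap\{\ell<0\}}\subset P.\tag{4.4}$$
Let $s$ decrease from $b$. As long as $h(s)>c$, the path $\tilde x(s,b)$ lies in $\{\ell<0\}$ and cannot meet $e$. It starts at $\tilde\psi(b)\in P$, so it stays in $P$.

If there were no earlier solution, (4.4) would give $\tilde x_\infty\in P$, which is false. So $a$ exists, and (4.4) gives $\tilde x(a,b)\in P$.

The path $\tilde x(a,t)$, $a<t<b$, and its initial point $\tilde\psi(a)$ lie in $\{\ell>0\}$. This path therefore misses $e$, and it ends in $P$. Thus $\tilde\psi(a)\in P$, proving the claim.

The area formula gives
$$\int_0^N\chi h'=\int_{\mathbb R}\ \sum_{0<t<N,\ h(t)=c}\chi(t)\operatorname{sgn}h'(t)\,dc.$$
By the claim, each term $-1$ is cancelled by the preceding term $+1$, unless the preceding solution $a$ is negative.

In the non-periodic case this exception cannot occur, because $\chi=0$ on $(-\infty,0)$. Taking $N=1$ proves (4.3).

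In the periodic case the exception occurs at most once per level, and only for $c\in h((-\infty,0])\cap h([0,\infty))$. This set is bounded, since $h(t)-t\ell(\bar x)$ is bounded. Hence $N\int_0^1\chi h'$ is bounded below uniformly in $N\in\mathbb N$, which proves (4.3). ∎

For an open set $O\subset\operatorname{int}C$, let $\mathcal G(O)$ be the class of bounded functions that are locally concave on $C\setminus H$ for some compact $H\subset O$, and constant outside some compact set.

**Corollary 4.** Let $C$ be bounded or unbounded. If $K\cap O=\varnothing$, then (J) holds for every $G\in\mathcal G(O)$.

*Proof.* If $\bar x\in\partial C$, then almost all values of $\psi$ lie in a convex subset of $\partial C$, and the classical Jensen inequality applies. Otherwise, put the origin at $\bar x$ and normalize $\rho(y)=1+a\cdot y$.

We reduce to compact $C$ by a projective transformation, as in [SZ16]. Set
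$$\Phi(y)=\frac y{\rho(y)},\qquad\tau(t)=\int_0^t\rho(\psi),\qquad\psi_1\circ\tau=\Phi\circ\psi,\qquad G_1\circ\Phi=\frac G\rho.$$
The set $C_1=\overline{\Phi(C)}$ is compact and convex. Moreover, $\Phi(\partial C)\subset\partial C_1$, and $C_1\setminus\Phi(C)\subset\{a\cdot z=1\}$.

The function $G_1$ is locally concave. Near $\{a\cdot z=1\}$ it is a constant multiple of $1-a\cdot z$, so it extends to a bounded locally concave function on $C_1\setminus\Phi(H)$. We have $\tau(1)=1$, the average of $\psi_1$ over $\tau(I)$ is $\Phi(x_I)$, and both sides of (J) are unchanged. So we may assume that $C$ is compact.

For $\lambda<1$ close to $1$, the function $-G(\lambda y)$ is locally convex on a planar neighbourhood of $K$. Proposition 3 gives $\int_0^1G(\lambda\psi)\le G(0)$. Since $H$ has positive distance from $\partial C$, boundedness and concavity along radial segments give
$$G(y)\le G(\lambda y)+\mathrm{const}\cdot(1-\lambda),\qquad y\in\partial C.$$
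Let $\lambda\to1$. ∎

## 5. Proof of Theorem B

Fix $\psi$. Call an open set $O'\subset\operatorname{int}C$ *good* if $\bar x\notin O'$ and (J) holds for all $G\in\mathcal G(O')$.

**The set $O$ is good.** In the periodic case this is Corollary 4. In the interval case, we may assume $G\ge0$ and apply Lemma 2 with $W=\operatorname{conv}O$ and $X=C\setminus H$. Conditions (a) and (b) hold because $X$ is relatively open in $C$.

Let $I=[a,b]$ be rigid and oriented as in Lemma 1. Extend $\psi|_I$ to the left by the constant $x_I$. The new averages lie on the segments $[x_I,x(a,t)]$, which miss $W\supset O$. After rescaling, Corollary 4 gives the required inequality on $I$.

**A good set contains $\widehat O$.** By compactness of $H$, the union of a chain of good sets is good. Let $O'\supset O$ be a maximal good set. Suppose
$$S=[z,p]\cup[z,q]\subset O',$$
with $z,p,q$ not collinear. Let $T$ be the open triangle $zpq$. We show that $O'\cup T$ is good.

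Let $\ell$ be affine, zero at $p$ and $q$, and positive at $z$. The function $g=\ell\mathbf 1_T$ is locally convex off $S$ and vanishes on $\partial C$. Applying (J) to $-g$ gives $g(\bar x)\le0$, so $\bar x\notin T$.

Now let $G\in\mathcal G(O'\cup T)$, with $0\le G\le M$. Write its exceptional set as $H_1\cup H_2$, where $H_1\subset O'$ and $H_2\subset T$ are compact. Choose $\Lambda>0$ with $M-\Lambda g<0$ on $H_2$.

Near $H_2$, the function $\min(G,M-\Lambda g)$ equals $M-\Lambda g$. It therefore extends to a locally concave function on $C\setminus(H_1\cup S)$, which belongs to $\mathcal G(O')$. It equals $G$ on $\partial C$ and at $\bar x$. Hence (J) holds for $G$.

By maximality, $T\subset O'$. Since $O'$ is open, we may first extend the two segments slightly beyond $p$ and $q$. This shows that $[p,q]\subset O'$. Thus every polygonal path in $O'$ can be straightened, so the components of $O'$ are convex. Hence $\widehat O\subset O'$, and in particular $\bar x\notin\widehat O$.

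**General $G$.** Let $G\ge0$ be locally concave on a relatively open set $U\supset C\setminus\widehat O$. For $M,\varepsilon>0$, extend $\min(M,G+\varepsilon\rho)$ by $M$ to $C\cap\{\rho>M/\varepsilon\}$. The result is locally concave off the compact set
$$\{y\in C\setminus U:\rho(y)\le M/\varepsilon\}\subset O',$$
and belongs to $\mathcal G(O')$. Therefore
$$\int_0^1\min(M,G(\psi))\le G(\bar x)+\varepsilon\rho(\bar x).$$
Let $\varepsilon\to0$ and $M\to\infty$. ∎

## 6. Proof of Theorem C

**Upper bound.** Let $\psi$ be admissible. Choose an open neighbourhood $O\subset\operatorname{int}C$ of $F$ that $\psi$ avoids. In the interval case, take it so small that $\bar x\notin\operatorname{conv}O$.

The set $F$ meets finitely many components of $\widehat O$, each in a compact set. Hence $\widehat O$ contains a cover, and $F^*\subset\widehat O$. Since $F^*$ is compact, Theorem B gives $\bar x\notin F^*$ and
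$$\int_0^1f(\psi)\le\mathfrak B_{C\setminus F^*,f}(\bar x).$$

**Lower bound.** We use the martingale duality of [SZ16] and the homogenization idea of [SZ21]. Assume $f\ge0$, extend $f$ by zero to $\operatorname{int}C$, and put $\Omega=C\setminus F^*$.

Consider finite martingales that start at $x\in\Omega$ and at each step move to the endpoints of a segment in $\Omega$ through the current point. Let $\beta(x)$ be the supremum of the expected terminal value of $f$. Concatenating martingales shows that $\beta$ is locally concave. Also $\beta\ge0$, and $\beta\ge f$ on $\partial C$. Thus $\beta\ge\mathfrak B_{\Omega,f}$.

Fix one such martingale. Covers are closed under finite intersections. By compactness, some cover $H\subset\operatorname{int}C$ misses all its segments. Choose $R$ such that $\rho<R$ on $H$ and on these segments, and put $C_R=C\cap\{\rho\le R\}$. Choose $r>0$ such that the convex pieces of $H$ are more than $2r$ apart.

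Continue the martingale from each position $y\in\operatorname{int}C_R$ as follows. At most one piece of $H$ lies within distance $r$ of $y$. Take a line through $y$ that misses this piece. Split along that line, going in each direction a distance $r$ or until $\partial C_R$ is reached.

A bounded martingale converges almost surely, so this one reaches $\partial C_R$ in finitely many steps almost surely. From a point of $\partial C_R\setminus\partial C$, make one more step to the endpoints of the chord $C\cap\{\rho=R\}$.

We obtain a bounded martingale $X_n$ whose segments lie in $C\setminus H$ and which stops on $\partial C$ almost surely. The expected terminal value of $f$ has not decreased.

We now realize $X_n$ by periodic maps $\psi_n$. Each $\psi_n$ is constant on countably many open intervals of full total measure, labelled by the nodes of the martingale. Start with $\psi_0=x$ on the intervals $(k,k+1)$.

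Suppose the value $v$ on an interval $J$ splits into $v_-$ and $v_+$. Partition $J$ into countably many intervals $Q$ with
$$|Q|\le\varepsilon_n\operatorname{dist}(Q,\partial J).$$
On two subintervals of each $Q$, assign the values $v_\pm$ so that the mean remains $v$. Doing this periodically defines $\psi_{n+1}$.

If $I$ lies in the closure of one such $J$, its new average belongs to $[v_-,v_+]$. For any other $I$, only the cells $Q$ containing its endpoints affect the integral. Each of these has $|Q|\le\varepsilon_n|I|$, so the average changes by at most $2\varepsilon_n\operatorname{diam}C_R$. Choose the $\varepsilon_n$ so that
$$2\operatorname{diam}C_R\sum_n\varepsilon_n<\operatorname{dist}(F,\mathbb R^2\setminus H).$$

The almost everywhere limit of $\psi_n$ is then admissible, has mean $x$, and has the terminal distribution of the martingale. This proves (1) and the periodic part of (2). Restricting to $[0,1]$ gives the interval part.

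**Part (3).** Write $F=\bigcup F_j$. Small closed neighbourhoods of $F$ are covers, so $F^*=F$. Only the upper bound needs proof. Let $\psi$ avoid $F$, and let $G$ be locally concave and bounded below on $C\setminus F$. By truncation we may assume that $G$ is bounded, and hence continuous in the interior of its domain.

Choose $z_j\in\operatorname{int}F_j$ and put $F_j(r)=z_j+r(F_j-z_j)$. Take $1<r_1<r_2$ such that the sets $F_j(r_2)$ are disjoint, lie in $\operatorname{int}C$, and miss $\bar x$. Let $\theta$ be smooth, equal to $-1$ near $\bigcup F_j(r_1)$, and equal to $1$ off a compact subset of $\bigcup\operatorname{int}F_j(r_2)$.

Given $\delta>0$, take $\lambda>1$ so close to $1$ that $G_j(y)=G(z_j+\lambda(y-z_j))$ differs from $G$ by less than $\delta$ on $F_j(r_2)\setminus\operatorname{int}F_j(r_1)$. Define
$$G'=\begin{cases}G_j-\delta&\text{on }F_j(r_1)\setminus F_j(1/\lambda),\\ \min(G,G_j+\delta\theta)&\text{on }F_j(r_2)\setminus F_j(r_1),\\ G&\text{off }\bigcup F_j(r_2).\end{cases}$$
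The formulas agree near the interfaces.

Put $q=A'\rho-A\sqrt{1+|y|^2}$. Choose $A>0$ so that $q+\theta$ is concave, and then $A'$ so that $q\ge0$ on $C$. The function $G'+\delta q$ is locally concave and bounded below on $C\setminus\bigcup F_j(1/\lambda)$. Theorem B with $O=\operatorname{int}F$ gives
$$\int_0^1G(\psi)\le G(\bar x)+\delta q(\bar x).$$
Let $\delta\to0$. ∎

## 7. Proof of Theorem D

Call a function on a compact set $X\subset\mathbb R^d$ *extendable* if, near each point of $X$, it is the restriction of a finite convex function on a ball. The next lemma is Richberg's patching argument [R].

**Lemma 5.** An extendable function is a uniform limit on $X$ of functions that are locally convex on open neighbourhoods of $X$.

*Proof.* Choose finitely many convex extensions $V_i$ on balls $B_i$, and functions $\theta_i\in C_c^\infty(B_i)$ with $0\le\theta_i\le1$, such that the interiors of the sets $\{\theta_i=1\}$ cover $X$. Choose $A$ so that every $\theta_i+A|y|^2$ is convex.

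Given $\delta>0$, take a neighbourhood of $X$ covered by these interiors, on which $|V_i-V_j|<\delta$ at all points of $\operatorname{supp}\theta_i\cap\operatorname{supp}\theta_j$. On it define
$$V'(y)=A\delta|y|^2+\max_{i:\ y\in\operatorname{supp}\theta_i}\big(V_i(y)+\delta\theta_i(y)\big).$$
Near a boundary point of $\operatorname{supp}\theta_i$, the $i$-th term is smaller than a term with $\theta_j=1$. So $V'$ is locally a maximum of convex functions. On $X$ it differs from the given function by $O(\delta)$. ∎

**The configuration.** For $i=1,\dots,5$, set
$$w_i=(i-3,\ (i-3)^2,\ 1),\qquad(\mu_1,\dots,\mu_5)=(1,1,2,1,1),\qquad v_i=w_i/\mu_i,$$
with any further coordinates equal to zero. The six points $0,v_1,\dots,v_5$ lie on the boundary of the ellipsoid $\{q\le0\}$, where
$$q(y)=y_1^2+y_2^2+8y_3^2-6y_2-4y_3+\sum_{k>3}y_k^2.$$
By affine invariance, we may take this ellipsoid as $C$.

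The *block* takes the values $v_1,\dots,v_5$ on consecutive intervals of lengths $\mu_1,\dots,\mu_5$. Extend it by zero to $\mathbb R$, and let $K$ be its set of interval averages. Put
$$w_{ij}=w_i+\dots+w_j,\qquad\mu_{ij}=\mu_i+\dots+\mu_j,\qquad m_{ij}=w_{ij}/\mu_{ij}.$$
Then $K$ is the union of the following faces:

- six convex quadrilaterals $Q_{ij}$, $j\ge i+2$, with vertices $m_{i+1,j-1},m_{i,j-1},m_{ij},m_{i+1,j}$;
- eight triangles with apex $0$ over the edges of the broken line
$$\gamma=m_{11}m_{12}m_{13}m_{14}m_{15}m_{25}m_{35}m_{45}m_{55}.$$

These faces meet only in common edges and vertices. Indeed, the average over $I$ is $\sum\alpha_iw_i$, where $\alpha_i$ is the mean of $\mathbf 1_I/|I|$ over the $i$-th interval of the block. The difference of two such vectors $\alpha$ has at most two sign changes. A non-zero linear relation among the $w_i$ annihilates all quadratic polynomials, so it has at least three. Thus a point of $K$ determines $\alpha$, which in turn determines the faces containing it.

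**A piecewise linear function.** Cut $Q_{13}$, $Q_{24}$, $Q_{35}$ along the diagonals $m_{12}m_{23}$, $m_{23}m_{34}$, $m_{34}m_{45}$, respectively. Define $g\ge0$ on $K$, linear on each face, by $g(0)=0$ and $g(m_{ij})=g_{ij}/\mu_{ij}$, where
$$g_{ij}=0\ \ (j\le i+1),\qquad g_{13}=g_{35}=1,\qquad g_{24}=7,\qquad g_{14}=g_{25}=8,\qquad g_{15}=9.$$
This is consistent, since $g_{ij}+g_{i+1,j-1}=g_{i,j-1}+g_{i+1,j}$ on each uncut quadrilateral. Both $K$ and $g$ are symmetric under $y_1\mapsto-y_1$.

Up to this symmetry, there are four vertices with $g>0$.

- On all faces at $m_{13}$, we have $g=4y_1+2y_2+y_3$.
- At $m_{15}$ there are three edges, with independent directions $-m_{15}$, $m_{15}-v_1$, $m_{15}-v_5$.
- At $m_{24}$ the four edge directions are $(\pm8,14,1)$ and $(\pm4,-2,-1)$. Any three are independent, and $y_2-3y_3$ is positive on all four.
- At $m_{14}$ they are $(2,-6,-4)$, $(12,14,1)$, $(8,-14,-1)$, $(-7,1,-1)$. Any three are independent, and $y_1+y_2-14y_3$ is positive on all four.

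Affine data on two non-coplanar faces that agree on a common edge have an affine extension. Consequently, $g$ is the restriction of an affine function near every point of $\{g>0\}$, except possibly $m_{24}$, $m_{14}$ and $m_{25}$.

Let $V_0=4y_2-9y_3$. Then
$$\sum_i\mu_iV_0(v_i)=V_0(w_{15})=-5.\tag{7.1}$$
On the other hand, the numbers $V_0(w_{1j})+8g_{1j}$, $j=1,\dots,5$, are $7,2,1,52,67$. So $V_0+8g>0$ on $\gamma$.

Fix $r>0$ smaller than the distance from $0$ to $\gamma$ and to the quadrilaterals. By linearity on the triangles with apex $0$, there is $\kappa>0$ such that $V_0+8g\ge3\kappa$ on $K\cap\{|y|=r\}$.

**Making it extendable.** The function $g_1=(g-\kappa/8)_+$ has a local convex extension at every point of $K$, except possibly the three exceptional vertices.

At each such vertex $m$, the list above gives a linear function $\lambda$ with $\lambda(y-m)\ge c|y-m|$ on $K$ near $m$, where $c>0$. In a small ball about $m$, replace $g_1$ by
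$$\max\big(g_1(y),\ g_1(m)+\varepsilon-A\lambda(y-m)\big).$$
Take $A$ large and then $\varepsilon>0$ small. The new function is affine near $m$ and equals $g_1$ near the boundary of the ball. We obtain an extendable function $g_2\ge g-\kappa/8$ that vanishes near $0,v_1,\dots,v_5$.

By strict convexity, $K\cap\partial C$ consists of these six points. Define
$$V=V_0+8g_2\ \text{ on }K,\qquad V=V_0+b\ \text{ on }\partial C.$$
Here $b\in C_c^\infty(\mathbb R^d)$ vanishes near the six points and is so large on $\{|y|=r\}$ that $V_0+b\ge2\kappa$ there.

For large $A$, the function $V_0+b+Aq$ is convex. Hence $V$ is extendable on $X=K\cup\partial C$. Also $V(0)=0$, and $V\ge2\kappa$ on $X\cap\{|y|=r\}$.

By Lemma 5, there is a locally convex $V'$ on an open set $U\supset X$ with $|V'-V|<\min(\kappa,1/2)$ on $X$. Shrink $U$ so that $V'$ is bounded and $V'>\kappa$ on $U\cap\{|y|=r\}$. In $\{|y|<r\}$, replace $V'$ by $\max(V',\kappa)$.

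The resulting function $V''$ is locally convex on $U$ and equals $\kappa$ near $0$. By (7.1), $\sum\mu_iV''(v_i)<-2$.

**The counterexample.** Put $F=C\setminus U$ and $G=-V''$. The set $F$ is compact and lies in $\operatorname{int}C$. Let one period of $\psi$ consist of the block followed by the value $0$ on an interval of length $T$, and rescale the period to $1$.

An interval meeting at most one block has its average in $K$. Every other interval has average $O(1/T)$. So for large $T$, all averages lie in a compact subset of $U$, and $\psi$ avoids a neighbourhood of $F$.

Moreover, $\bar x\to0\in\partial C$ as $T\to\infty$. For large $T$ we therefore have $\bar x\notin\operatorname{conv}F$ and $V''(\bar x)=\kappa$. But
$$\int_0^1V''(\psi)<\frac{T\kappa-2}{T+6}<\kappa=V''(\bar x).$$
Thus (J) fails for $G$. ∎
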